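\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\oRg}{\overline{\mathcal R}_g}
\newcommand{\Avor}{\overline{A}^{\operatorname{Vor}}}
\newcommand{\AP}{\overline{\operatorname{AP}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\begin{center}
{\bf\Large Toric Rank One and the Indeterminacy\\[1mm] of the Prym Map}
\end{center}
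\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract.} {\footnotesize
Let $(C_0,\iota_0)$ be a stable curve with an admissible involution. Alexeev,
Birkenhake and Hulek proved that the Prym map to the second Voronoi
compactification is regular at $(C_0,\iota_0)$ exactly when the limit Prym does
not depend on the smoothing, and that this is decided by a dicing condition on
the dual graph. We give a short proof of their theorem in every characteristic
other than $2$. Earlier proofs calculate the degeneration of the Prym from that
of the Jacobian, using the Picard--Lefschetz formula. We replace this
calculation by the observation that the Prym has toric rank at most one at the
generic point of each boundary divisor.

\tableofcontents}

\section{Introduction}

A connected \'etale double cover of a smooth curve of genus $g$ determines a
principally polarized abelian variety of dimension $g-1$, and so one has the
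Prym map $\mathcal R_g\to A_{g-1}$. Its counterpart for Jacobians extends to a
morphism from $\overline M_g$ to the second Voronoi compactification, by a
theorem of Mumford and Namikawa \cite{N1}. In contrast, Friedman and Smith
\cite{FS} found points of Beauville's compactification $\oRg$ at which the
rational map $\oRg\dashrightarrow\Avor_{g-1}$ is not regular. Alexeev,
Birkenhake and Hulek \cite[Theorem 3.2]{ABH} determined all such points. They
showed that regularity is equivalent to the uniqueness of the limit Prym, to the
uniqueness of its cell decomposition, and to a condition $(*)$ on the dual
graph. Vologodsky \cite{V} deduced that the points of indeterminacy are the
degenerations of the Friedman--Smith examples with at least four nodes.

We know of two proofs of the criterion. The original one starts from the
degeneration data of the Jacobian, whose quadratic form is given by the
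Picard--Lefschetz formula. It develops a theory of induced data to pass to the
Prym, and then divides the polarization by two. Regularity is obtained by
resolving the rational map and applying Zariski's Main Theorem. A more direct
proof over $\mathbb C$ is due to Casalaina-Martin, Grushevsky, Hulek and Laza
\cite{CGHL}. They compute the monodromy cone of the Prym in terms of limit mixed
Hodge structures, again from the Picard--Lefschetz formula. They then quote the
extension criterion for period maps and the description of the Voronoi cones
spanned by forms of rank one. The treatment of the Torelli map in \cite{AB} has
the same plan, and the recent work \cite{Z} on resolving the Prym map starts from
the same cone.

The point of this paper is that the monodromy need not be computed. At the
generic point of a boundary divisor the curve has one orbit of nodes, so the
torus of the Prym has dimension at most one. A lattice of rank one carries only
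one positive definite form up to a scalar. Hence the torus alone determines the
orders of the periods along that divisor, up to a common positive factor. These
factors do not matter, because a smoothing can meet the boundary divisors with
arbitrary multiplicities. We thus use neither the Picard--Lefschetz formula, nor
Hodge theory, nor induced degeneration data. The theta divisor of the Jacobian
does not appear, and of the principal polarization of the Prym we need only its
existence. We obtain all assertions of the theorem of \cite{ABH}
(Theorem~\ref{thm:main}).

Two further steps are needed. Both are known, and we include their short proofs.
One is a lemma on dicings, going back to Erdahl and Ryshkov \cite{ER}, in the
form given in \cite[Lemma 3.1]{ABH}. We keep the empty ellipsoid argument of
\cite{ABH} for one direction and obtain the other from a single inequality. The
second step is to check that the coordinates of a boundary chart are regular
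functions, as in the usual criterion for maps to toroidal compactifications
\cite[IV.5.7]{FC}.

In Section~2 we find the torus of the Prym along each boundary divisor.
Section~3 states the facts that we take from the general theory of degenerating
abelian varieties; none of them concerns curves or dicings. The theorem is proved
in Section~4, and Section~5 gives two examples.

\section{The toric part of the Prym}

\subsection{The Prym scheme}\label{sub:prym}

Let $k$ be an algebraically closed field of characteristic different from $2$,
and let $g\ge2$. A point of the coarse moduli space $\oRg$ is a stable curve of
genus $2g-1$ with an involution that fixes no smooth point and preserves both
branches at each fixed node. We fix such a point $0=[(C_0,\iota_0)]$.

Let $\Gamma$ be the dual graph of $C_0$, with some orientation. To a node $Q_j$
correspond an edge $e_j$ and a coordinate function $z_j$ on $C_1(\Gamma,\RR)$.
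As in \cite{ABH} we put
\[
X=H_1(\Gamma,\ZZ),\qquad \pi^-(x)=\tfrac12(x-\iota x),\qquad X^-=\pi^-(X).
\]
Number the nodes so that $Q_1,\dots,Q_n$ represent the orbits of the involution.
On $X^-$, the coordinates of two edges in one orbit agree up to sign.

The pair $(C_0,\iota_0)$ has a universal deformation $(C,\iota)$ over
\[
S=\Spec R,\qquad R=k[[t_1,\dots,t_{3g-3}]],
\]
in which $Q_j$ and $\iota(Q_j)$ have the local equation $uv=t_j$ for $j\le n$.
The completed local ring of $\oRg$ at $0$ is $R^H$, where $H$ is the finite group
$\operatorname{Aut}(C_0,\iota_0)$. For this see \cite[\S1]{DM} and
\cite[\S6]{B}. Put $D_j=\{t_j=0\}$. The curve is smooth outside
$D_1\cup\dots\cup D_n$. Over the generic point of $D_j$, only the nodes $Q_j$ and
$\iota(Q_j)$ remain.

Let $J=\operatorname{Pic}^0_{C/S}$, written additively, and let $P$ be the
identity component of the kernel of $1+\iota$. This kernel is the fixed scheme of
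$-\iota$, which is smooth over $S$ since $2$ is invertible. So $P$ is a
semiabelian scheme, and $1-\iota$ maps $J$ into $P$. Where the curve is smooth,
$P$ is the Prym variety and carries its principal polarization \cite{M}.

\subsection{The torus along a boundary divisor}

A node of a curve, with an ordering of its branches, gives a one-parameter
subgroup of the Jacobian: separate the branches and glue the trivial line bundle
back together by a scalar. These subgroups generate the toric part of the
Jacobian. For $C_0$ this torus has character group $X$, and the subgroup attached
to $e_j$ is the cocharacter $z_j$ \cite[Proposition 10.2]{OS}.

The node $Q_j$ and its two branches persist over all of $D_j$. So the same gluing
defines a homomorphism $\rho_j:\Gm\to J$ over $D_j$, and we obtain
\[
\varphi_j=(1-\iota)\rho_j:\Gm\longrightarrow P\qquad\text{over }D_j .
\]

\begin{proposition}\label{prop:torus}
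The toric part of the closed fiber of $P$ has character group $X^-$, and on this
fiber $\varphi_j$ is the cocharacter $2z_j$. At the generic point of $D_j$, the
image of $\varphi_j$ is the whole toric part of $P$.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be the toric parts of $J$ and $P$ at a geometric point of $S$.
Clearly $(1-\iota)T\subset T'\subset T$. On $T'$ the map $1-\iota$ is
multiplication by $2$, hence surjective. Therefore $T'=(1-\iota)T$.

At the closed point, a character $x\in X$ is trivial on $T'$ if and only if
$x=\iota x$. This identifies restriction of characters with $\pi^-:X\to X^-$. The
pairing of $x$ with $\varphi_j$ is $z_j(x-\iota x)=2z_j(\pi^-x)$.

At the generic point of $D_j$, the torus $T$ is generated by the images of
$\rho_j$ and $\iota\rho_j$. The map $1-\iota$ takes these to $\varphi_j$ and
$-\varphi_j$.
\end{proof}

\section{Degenerations of abelian varieties}

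This section recalls the general results that define the objects in the theorem.

\subsection{Delaunay decompositions}

Let $L$ be a lattice. We identify quadratic forms with symmetric bilinear forms,
and so with linear functions on $\Sym^2L$. Thus
$\langle l^2,xy\rangle=l(x)l(y)$ for a linear form $l$.

Let $q$ be positive definite. A \emph{Delaunay cell} is the convex hull of the
zeros in $L$ of a function $f=q+(\text{affine function})$ that is nonnegative on
$L$. These cells form a locally finite $L$-periodic decomposition $\Del(q)$ of
$L_\RR$ into polytopes.

\begin{enumerate}
\item[(F1)] (\cite{Vor}, \cite[\S9]{N2}) The forms with a given Delaunay
decomposition make up the relative interior of a closed rational polyhedral
cone, its \emph{Voronoi cone}. If $q'$ is close enough to $q$, then $\Del(q')$
refines $\Del(q)$.
\end{enumerate}

\subsection{Periods, charts and limits}

In this subsection $R$ is any power series ring over $k$, with fraction field $K$
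and spectrum $S$. Let $G/S$ be a semiabelian scheme whose generic fiber is a
principally polarized abelian variety of dimension $d$. For $s\in S$ let $L_s$ be
the character group of the toric part of the geometric fiber at $s$, and write
$L$ for this group at the closed point.

\begin{enumerate}
\item[(F2)] (\cite[I.2]{FC}) There are natural surjections $L\to L_s$. If
$\varphi:\Gm\to G$ is a homomorphism over a closed subscheme containing $s$, then
its cocharacter $L\to\ZZ$ at the closed point is the composite of $L\to L_s$ with
its cocharacter $L_s\to\ZZ$ at $s$.
\end{enumerate}

By \cite[II.6, III.7]{FC}, $G$ arises by Mumford's construction from a triple
$(A,c,\tau)$. Here $A$ is a principally polarized abelian scheme over $R$, the
map $c:L\to A(R)$ is a homomorphism, and $\tau$ is a symmetric trivialization
over $K$ of the pullback to $L\times L$ of the inverse Poincar\'e biextension.
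The pairs $(A,c)$ are classified by a stack $M$, and the triples by a torsor
$E\to M$ under the torus with character group $\Sym^2L$. So $G$ gives an
$R$-point of $M$ together with a lift to a $K$-point of $E$. Since $R$ is local,
we can trivialize the torsor over $R$. The lift then becomes a homomorphism
\[
b:\Sym^2L\longrightarrow K^*,
\]
well defined up to units of $R$. We call its values the \emph{periods} of $G$.

\begin{enumerate}
\item[(F3)] (\cite[III.10]{FC}) If $s\in S$ has codimension one, then the form
$\ord_s b$ on $L$ is the pullback of a positive definite integral form on $L_s$.
The periods are compatible with every local base change $R\to k[[t]]$ for which
the generic fiber remains abelian.
\end{enumerate}

A Voronoi cone $\sigma$ as in (F1) defines an affine torus embedding
$E\subset E(\sigma)$ over $M$. Its coordinates are the monomials
$\mu\in\Sym^2L$ that are nonnegative on $\sigma$. Its closed stratum is the
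common zero set of those $\mu$ among them that do not vanish identically on
$\sigma$.

\begin{enumerate}
\item[(F4)] (\cite[IV.3--5]{FC}; for non-smooth cones see also \cite{L}) The
completions of the $E(\sigma)$ along their closed strata are the boundary charts
from which $\Avor_d$ is built. In particular, suppose that the $K$-point
$(A,c,\tau)$ extends to a morphism $S\to E(\sigma)$ taking the closed point into
the closed stratum. Composing with the chart gives a morphism $S\to\Avor_d$ that
extends the moduli point of $G_K$.

\item[(F5)] (\cite[5.7, 5.10--5.12]{A}, \cite{AN}) The variety $\Avor_d$ is
projective, and the identity of $A_d$ extends to a morphism from it to the
separated coarse moduli space $\AP_d$ of stable semiabelic pairs. If $R=k[[t]]$,
then after a finite base change $G_K$ and its theta divisor extend uniquely to a
family of such pairs. The central fiber is called the \emph{limit}. Its cell
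decomposition is $\Del(\ord_t b)$, and its irreducible components correspond to
the maximal cells modulo $L$.
\end{enumerate}

\section{Limits of principally polarized Pryms}

\subsection{The periods of the Prym}

We return to the notation of Section~2, so that $G=P$ and $L=X^-$. The group $X$
is generated by simple cycles, whose coordinates are $0$ or $\pm1$. Hence
$z_j(X^-)$ is $0$, $\ZZ$ or $\frac12\ZZ$. Let $I$ be the set of $j\le n$ for which
it is not $0$. For $j\in I$ choose $m_j\in\{1,2\}$ so that
\[
l_j=m_jz_j:X^-\longrightarrow\ZZ
\]
is surjective. These forms span the dual space of $X^-_\RR$.

\begin{proposition}\label{prop:periods}
There are positive integers $c_j$, $j\in I$, such that
\[
b(\mu)=(\text{unit of }R)\cdot\prod_{j\in I}t_j^{\,c_j\langle l_j^2,\mu\rangle}
\qquad\text{for all }\mu\in\Sym^2X^-.
\]
\end{proposition}

\begin{proof}
Since $R$ is factorial, it is enough to find $\ord_sb$ for each point $s$ of
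codimension one. If $s$ lies on no $D_j$ with $j\le n$, then $L_s=0$, so
$\ord_sb=0$ by (F3).

Let $s$ be the generic point of $D_j$. By Proposition~\ref{prop:torus} the
cocharacter $L_s\to\ZZ$ of $\varphi_j$ is injective, and by (F2) the composite
\[
X^-\twoheadrightarrow L_s\hookrightarrow\ZZ
\]
is $2z_j$. If $j\notin I$, then again $L_s=0$. If $j\in I$, the first arrow is
identified with $l_j:X^-\to\ZZ$. A positive definite form on $\ZZ$ is a positive
multiple of the square, so (F3) gives $\ord_sb=c_jl_j^2$.
\end{proof}

\begin{remark}
The monodromy calculation in \cite[Proposition 4.3]{CGHL} gives $c_j=4/m_j^2$. We
shall not need this value.
\end{remark}

A \emph{smoothing}, or one-parameter degeneration, is a deformation of
$(C_0,\iota_0)$ over $k[[t]]$ with smooth generic fiber. (Larger residue fields
are covered by extending $k$.) We write $(\overline P_0,\Theta_0)$ for the limit
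of its principally polarized Prym, and $\Delta^-$ for the corresponding
decomposition of $X^-_\RR$. Put $q_a=\sum_{j\in I}a_jl_j^2$.

\begin{corollary}\label{cor:arcs}
The decompositions $\Delta^-$ that arise from smoothings are exactly the
$\Del(q_a)$ with $a\in\QQ_{>0}^I$.
\end{corollary}

\begin{proof}
A smoothing is a local $k$-homomorphism $R\to k[[t]]$ that kills none of
$t_1,\dots,t_n$. The orders $\alpha_j$ of their images can be any positive
integers. By Proposition~\ref{prop:periods}, (F3) and (F5), we have
$\Delta^-=\Del(\sum_{j\in I} c_j\alpha_jl_j^2)$. Multiplying a form by a positive
scalar does not change its Delaunay decomposition.
\end{proof}

\subsection{Dicings}

In this subsection $L$ is any lattice, and $l_j:L\to\ZZ$, $j\in I$, are finitely
many surjective linear forms that span the dual space of $L_\RR$. The hyperplanes
$l_j=\nu$, $\nu\in\ZZ$, cut $L_\RR$ into polytopes. We call those of full
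dimension \emph{chambers}. Every point of $L$ is a vertex of a chamber. One says
that the $l_j$ define a \emph{dicing} of $L$ if there are no other vertices.

\begin{lemma}\label{lem:dicing}
Let $q_a=\sum a_jl_j^2$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] The number of maximal cells of $\Del(q_a)$ modulo $L$ is the same
for all $a\in\QQ^I_{>0}$.
\item[\rm(b)] $\Del(q_a)$ is the same for all $a\in\QQ^I_{>0}$.
\item[\rm(c)] The $l_j$ define a dicing of $L$.
\end{enumerate}
When they hold, the maximal cells of $\Del(q_a)$ are the chambers.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Since the Voronoi cones are rational, every decomposition
that occurs for some $a\in\RR^I_{>0}$ occurs for a rational $a$. So the number in
(a) is constant on $\RR^I_{>0}$. A proper periodic refinement would increase it.
By (F1), $\Del(q_a)$ is therefore locally constant on $\RR^I_{>0}$, hence
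constant.

(b)$\Rightarrow$(c). Let $x$ and $y$ be vertices of one cell. For each $a$ there
is a function $f=q_a+(\text{affine function})$ that is nonnegative on $L$ and
vanishes at $x$ and $y$. For $u\in L$ we get
\begin{equation}\label{eq:voronoi}
\begin{aligned}
0&\le f(x+u)+f(y-u)-f(x)-f(y)\\
 &=2\sum_j a_j\,l_j(u)\bigl(l_j(u)-l_j(y-x)\bigr).
\end{aligned}
\end{equation}
This holds for all $a\in\QQ^I_{>0}$, so each summand is nonnegative. Given $j$,
choose $u$ with $l_j(u)=1$. Then $l_j(y)-l_j(x)\le1$. Thus on any cell each $l_j$
stays between two consecutive integers, and every maximal cell lies in a chamber.
Since the maximal cells cover $L_\RR$, each chamber is a union of them. A vertex
of a chamber is then a vertex of a cell, so it belongs to $L$.

(c)$\Rightarrow$(a). This step follows \cite[Lemma 3.1]{ABH}. For the chamber
$\{\nu_j\le l_j\le\nu_j+1\}$ take
\[
f=\sum_j a_j(l_j-\nu_j)(l_j-\nu_j-1).
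\]
This function is nonnegative on $L$, and its zeros in $L$ are the lattice points
of the chamber. By (c), their convex hull is the chamber. So the chambers are
Delaunay cells of $q_a$. As they cover $L_\RR$, they are all the maximal cells.
This proves (a) and the last assertion.
\end{proof}

\begin{remark}
Inequality \eqref{eq:voronoi} is the classical fact, going back to Voronoi, that
$y-x$ is a shortest vector in its class modulo $2L$.
\end{remark}

\subsection{The indeterminacy locus}

The combinatorial condition of \cite{ABH} is
\begin{itemize}
\item[$(*)$] The forms $l_j=m_jz_j$, $j\in I$, define a dicing of $X^-$.
\end{itemize}
Their theorem is the equivalence of (1)--(4) below, with the final assertion. We
add (5) as a link between (2), which concerns an isomorphism class, and (3),
which concerns a decomposition of the fixed space $X^-_\RR$.

\begin{theorem}\label{thm:main}
For a point $0=[(C_0,\iota_0)]$ of $\oRg$ the following are equivalent:
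\begin{enumerate}
\item[\rm(1)] The Prym map $\oRg\dashrightarrow\Avor_{g-1}$ is regular near $0$.
\item[\rm(2)] All smoothings have isomorphic limits $(\overline P_0,\Theta_0)$.
\item[\rm(3)] All smoothings give the same decomposition $\Delta^-$.
\item[\rm(4)] Condition $(*)$ is satisfied.
\item[\rm(5)] All limits $\overline P_0$ have the same number of irreducible
components.
\end{enumerate}
When they hold, $\Delta^-$ is the dicing defined by the $l_j$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:arcs} and (F5), conditions (5), (3) and (4) are conditions
(a), (b) and (c) of Lemma~\ref{lem:dicing}. So they are equivalent, and they
imply the final assertion. Clearly (2) implies (5). If (1) holds, then every
limit is the image of $0$ in $\AP_{g-1}$, because this space is separated. This
gives (2).

It remains to show that (3) implies (1). Let $\sigma$ be the Voronoi cone of
$\Delta^-$. Its relative interior contains $q_a$ for all $a\in\QQ^I_{>0}$, so
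$\sigma$ contains each $l_j^2$. Let $\mu\in\Sym^2X^-$ be nonnegative on $\sigma$.
Then all exponents in Proposition~\ref{prop:periods} are nonnegative, so
$b(\mu)\in R$. If $\mu$ is not identically zero on $\sigma$, it is positive at
the relative interior point $\sum l_j^2$. Then some exponent is positive, and
$b(\mu)$ vanishes at the closed point. Hence the periods define a morphism
$S\to E(\sigma)$ as in (F4), and the Prym map extends to a morphism
$S\to\Avor_{g-1}$.

Finally we pass from $S$ to the local ring $\calO$ of $\oRg$ at $0$. Since $S$ is
local, it maps into an affine open set $U\subset\Avor_{g-1}$. Under the Prym map,
a regular function on $U$ pulls back to an element of $\Frac\calO$ that lies in
$R$. This element is $H$-invariant, so it lies in $R^H=\widehat\calO$. By
faithful flatness, $\widehat\calO\cap\Frac\calO=\calO$. Applying this to finitely
many generators of $k[U]$ proves (1).
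\end{proof}

\section{Examples}

\subsection{Curves of Friedman--Smith type}

Let $C_0$ consist of two smooth invariant components meeting in $2n$ nodes, which
are exchanged in pairs. Orient all edges from the first component to the second.
The cycles are the chains $x=\sum(u_je_j+u_j'\,\iota e_j)$ with
$\sum(u_j+u_j')=0$, and $2z_j(\pi^-x)=u_j-u_j'$. In the coordinates $y_j=2z_j$ we
therefore have
\[
X^-=\{y\in\ZZ^n: y_1+\dots+y_n\text{ is even}\}.
\]
For $n=1$ we get $l_1=y_1/2$, and $(*)$ holds. For $n\ge2$ we get $l_j=y_j$. The
chambers are unit cubes, and the vertex $(1,0,\dots,0)$ is not in $X^-$. So the
Prym map is not regular, in agreement with \cite{FS}. For $n=2$ one also sees the
failure of (5) directly. Modulo $X^-$, the decomposition
$\Del(a_1y_1^2+a_2y_2^2)$ has one square if $a_1=a_2$ and two triangles
otherwise.

\subsection{Jacobians}

The proof applies without change to the Jacobian of the universal deformation of
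a stable curve, with $J$, $\rho_j$ and $X$ in place of $P$, $\varphi_j$ and
$X^-$. The forms $l_j$ are now the $z_j$ that are nonzero on $X$, and it is well
known that they define a dicing. Indeed, let $x$ be a real cycle that is not
integral. The edges on which $x$ has a non-integral coefficient form a subgraph
with no vertex of valence one, so this subgraph contains a simple cycle $w$. For
small $\varepsilon$, both $x\pm\varepsilon w$ lie in every chamber containing
$x$. Hence $x$ is not a vertex. We recover the theorem of Mumford and Namikawa
that the Torelli map extends to a morphism $\overline M_g\to\Avor_g$.

\end{document}
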